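\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{mult}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Lbar}{{\overline{L}}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

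\title{Descent maps on generalized Jacobians via Weil reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutz showed that the maps used in explicit $n$-descent on a curve extend to equivariant maps on the coverings attached to an isogeny $\varphi: A_\fm \to J_\fm$ onto a generalized Jacobian. We give a short proof of his theorem from Weil reciprocity and Hilbert's Theorem 90, with no class field theory and no duality. The invariant of a covering is the class of a single cocycle, given by the same formula in every degree. The duality for $\ker\varphi$ and the Kummer description of the coverings of the curve, on which the original proof depends, are obtained as consequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $C: y^2 = p(x)$ be a hyperelliptic curve over a field $k$ of characteristic other than $2$, and let $\theta$ be the class of $x$ in $L = k[x]/(p)$. Evaluating $x-\theta$ on divisors gives a homomorphism $\Pic(C) \to L^\times/k^\times L^{\times 2}$. In practice a $2$-descent is a computation with this homomorphism, whose outcome must then be translated into a statement about $2$-coverings. For the Jacobian the translation was worked out in \cite{Sch,PS,SvL}, with \cite{PS} bringing in the generalized Jacobian. For the curve itself see \cite{BS}, and for the torsor $J^1$ of divisor classes of degree $1$ see \cite{Cre13,BGW}.

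Bruin, Poonen and Stoll \cite{BPS} replaced $x-\theta$ by a function $f$ on an arbitrary curve, defined over an \'etale algebra $L$ and with divisor of the form $n\beta - \fm$; a recent implementation is described in \cite{Mis}. To these data Creutz \cite{Cre20} attached an isogeny $\varphi : A_\fm \to J_\fm$ onto the generalized Jacobian. His main theorem \cite[Theorem 4.4]{Cre20} assigns to each $\varphi$-covering of $J^0_\fm$ or $J^1_\fm$ an invariant in $L^\times/L^{\times n}$. The invariant is compatible with twisting and with base change, and it equals the value of $f$ at every rational point that lifts to the covering. This is the link between fake Selmer sets and descent obstructions. As far as we know, Creutz's is the only proof in this generality.

Here we give a simpler proof, which applies to $J^i_\fm$ for every $i \in \Z$ (Theorem~\ref{thm:main}). Divisors $D$ equipped with an $n$-th root of $f(D)$ form, modulo principal ones, an extension $B$ of the generalized Picard group. A divisor $nE$ has the preferred root $f(E)$, so $\varphi$ lifts to a homomorphism $\lambda : A_\fm(\kbar) \to B$. Given a covering $\pi : F \to J^i_\fm$, a geometric point $x$ of $F$ and a lift $b \in B$ of $\pi(x)$, the invariant is the class of
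\[
\sigma \longmapsto (\sigma b - b) - \lambda(\sigma x - x)\,.
\]
Each of the three required properties can be read off from this formula. The whole argument is Lemma~\ref{lem:B} together with the proof of Theorem~\ref{thm:main}. Lemma~\ref{lem:fm} is the standard fact that makes the statement meaningful, and Section~\ref{sec:cor} deduces the two corollaries that Creutz uses in his applications.

\subsection{Comparison with the original proof}
In \cite{Cre20} the degrees $0$ and $1$ are treated by different arguments. In degree $1$ the covering is pulled back to $C$, and its function field is described by means of geometric class field theory and the nondegeneracy of an extended Weil pairing \cite[Propositions 2.8 and 3.3]{Cre20}. That pairing is identified with a Kummer pairing by reducing to finite fields and computing the Artin map with Hilbert symbols, following Howe \cite{Howe}; see \cite[Lemma 3.5]{Cre20}. Two cocycle computations on the covering curve then finish the proof.

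We use none of these steps, and we quote \cite{Cre20} only for definitions. In fact the implications can be reversed. Evaluating our cocycle at the generic point of $C$ gives the function field of the covering, the equality of the two pairings and the nondegeneracy of the pairing between $\ker\varphi$ and its dual (Proposition~\ref{prop:kummer}).

\subsection{Relation to earlier methods}
The identity \eqref{eq:weil} underlies all explicit descents of this kind. The formula \eqref{eq:w} comes from \cite[Section 7]{PS}; see also \cite[Section 4]{SvL}, whose degree $0$ computation is close to \cite[Lemma 4.10]{Cre20}. The comparison theorems of \cite[Section 6]{BPS}, which concern points of the Jacobian, are proved by lifting multiplication by $n$ to zero-cycles, and $\lambda$ is in the same spirit. Forming an extension from pairs consisting of a divisor and a scalar is classical, as in Deligne's pairing \cite[1.3]{Del}. So is the idea of comparing two torsors that become isomorphic over $\kbar$ \cite[Chapter 2]{Sko}. Our contribution is to combine these devices so that the covering is never pulled back to the curve.

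\subsection{Notation}
We fix an integer $n \ge 1$ and a field $k$ in which $n$ is invertible. We write $\kbar$ for a separable closure, $\Gal_k$ for its Galois group and $\HH^1(M)$ for $\HH^1(\Gal_k,M)$. The curve $C/k$ is smooth, projective and geometrically integral, of genus $g$. Its Jacobian is $J$, the degree $i$ component of its Picard scheme is $J^i$, and $\Pic^i(C) \subset J^i(k)$ consists of the classes of $k$-rational divisors.

If $u$ is a nonzero function and $D = \sum n_P P$ is a divisor disjoint from $\divv u$, then $u(D) = \prod N(u(P))^{n_P}$, where $N$ is the norm from the residue field of $P$ to the ground field. This commutes with extension of the ground field. \textsf{Weil reciprocity} \cite[III.4]{Serre} states that $u(\divv v) = v(\divv u)$ whenever $\divv u$ and $\divv v$ have disjoint supports.

\section{The modulus setup}

This section recalls the objects introduced in \cite[Sections 2 and 3]{Cre20}.

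\begin{Definition}
A \textsf{modulus setup} is a pair $(n,\fm)$, where $\fm \subset C$ is a nonempty finite \'etale subscheme, viewed as a divisor, whose degree is divisible by $n$.
\end{Definition}

In \cite{Cre20} the divisor $\fm$ is also required to be base point free. We do not need this.

\subsection{The generalized Jacobian and the isogeny}
The Picard scheme with modulus $\fm$ is $\Pic_{C_\fm} = \bigsqcup_{i \in \Z} J^i_\fm$. Each $J^i_\fm$ is a torsor under the generalized Jacobian $J_\fm = J^0_\fm$, which is an extension of $J$ by the torus $T = \Res_\fm\Gm/\Gm$ \cite[Chapter V]{Serre}. Writing $\Div_\fm$ for the divisors disjoint from $\fm$, we have
\[
\Pic_{C_\fm}(\kbar) = \Div_\fm(C_\kbar)/\{\divv u \;:\; u|_\fm = 1\}\,.
\]
If $u$ is any function that is a unit along $\fm$, the class of $\divv u$ is the point of $T$ given by $u|_\fm$.

Let $R \subset T[n]$ be the image of the kernel of the norm $\Res_\fm\mu_n \to \mu_n$, and put $A_\fm = J_\fm/R$ and $T' = T/R$. Multiplication by $n$ on $J_\fm$ factors through an \'etale isogeny $\varphi : A_\fm \to J_\fm$. As $R$ is \'etale,
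\begin{equation}\label{eq:A}
A_\fm(\kbar) = \Div^0_\fm(C_\kbar)/\{\divv u \;:\; u^n|_\fm = 1,\ u(\fm) = 1\}\,,
\qquad \varphi([E]) = [nE]\,.
\end{equation}

\subsection{$\varphi$-coverings and $n$-coverings}

\begin{Definition}
Let $\phi : G' \to G$ be an \'etale isogeny of semiabelian varieties and let $V$ be a $G$-torsor. A \textsf{$\phi$-covering of $V$} is a $k$-morphism $\pi : F \to V$ that becomes isomorphic to $\phi$ over $\kbar$, when $V_\kbar$ is identified with $G_\kbar$ as a torsor. The set of their isomorphism classes over $V$ is $\Cov^\phi(V)$. We often omit $\pi$ from the notation.
\end{Definition}

Two such identifications of $F_\kbar$ with $G'_\kbar$ differ by an automorphism $t$ for which $\phi(t(x)-x)$ is constant. Since $G'$ is connected and $\phi$ is \'etale, $t$ is a translation. Hence $F$ is canonically a $G'$-torsor over $k$, with $\pi(x+a) = \pi(x)+\phi(a)$, and isomorphisms of coverings respect this structure. Moreover, the geometric automorphism group of the covering is $G'[\phi]$. By Galois descent, $\HH^1(G'[\phi])$ acts simply transitively on $\Cov^\phi(V)$ when this set is nonempty.

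As in \cite{Cre20}, the twist $F_\xi$ by a cocycle $\xi$ comes with a $\kbar$-isomorphism of coverings $\iota : F_\xi \to F$ satisfying ${}^\sigma\iota = \iota + \xi_\sigma$. In other words, $F_\xi(\kbar)$ is the set $F(\kbar)$ with $\sigma \in \Gal_k$ acting by
\begin{equation}\label{eq:twist}
x \longmapsto \sigma x - \xi_\sigma\,.
\end{equation}

The remaining definitions are needed only for the corollaries. A $\varphi$-covering $F \to J^i_\fm$ gives an $n$-covering $q(F) = F/T' \to J^i_\fm/T = J^i$, and $q$ is compatible with twisting via $\HH^1(A_\fm[\varphi]) \to \HH^1(J[n])$. The image of $q$ is denoted $\Cov^n_\fm(J^i)$. An \textsf{$n$-covering of $C$} is the pullback of an $n$-covering of $J^1$ along $C \to J^1$. A \textsf{$\varphi$-covering of $C$} is the smooth completion of the pullback of a $\varphi$-covering of $J^1_\fm$ along $C - \fm \to J^1_\fm$. The maximal unramified subcoverings of the $\varphi$-coverings of $C$ form the set $\Cov^n_\fm(C)$.

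\section{The descent setup}

\begin{Definition}[{\cite{BPS}, \cite[Definition 4.1]{Cre20}}]
A \textsf{descent setup} with modulus setup $(n,\fm)$ consists of a nonempty finite \'etale $k$-scheme $\Delta = \Spec L$, a divisor $\beta \in \Div(C \times \Delta)$ and a function $f \in k(C\times\Delta)^\times$ with $\divv f = n\beta - \fm\times\Delta$.
\end{Definition}

We fix these data. Over $\kbar$ they are Galois equivariant families $(\beta_\delta)$ and $(f_\delta)$ indexed by $\delta \in \Delta(\kbar)$. Each $\beta_\delta$ has a class in $\calJ[n]$, the $n$-torsion subgroup of $\Pic(C_\kbar)/\Z[\fm]$. We call the setup \textsf{generating} if these classes generate $\calJ[n]$. The $n$-descent setups of \cite{Cre20} are generating by definition. We use this condition only for Corollary~\ref{cor:C} and Proposition~\ref{prop:kummer}.

A divisor is \textsf{good} if it is disjoint from $\fm$ and from every $\beta_\delta$. By weak approximation, a divisor disjoint from $\fm$ can be made good by adding the divisor of a function $u$ with $u|_\fm = 1$, defined over the same field. So we may use only good divisors in describing $\Pic_{C_\fm}(\kbar)$ and $A_\fm(\kbar)$.

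Put $\Lbar = L \otimes \kbar = \prod_\delta \kbar$. For $D$ good, $f(D) = (f_\delta(D))_\delta$ lies in $\Lbar^\times$. If $u \in \kbar(C)^\times$ has good divisor, then so does $u(\beta) = (u(\beta_\delta))_\delta$, and Weil reciprocity gives
\begin{equation}\label{eq:weil}
f(\divv u) = u(\beta)^n/u(\fm)\,.
\end{equation}
Let $U$ be the group of functions $u \in \kbar(C)^\times$ with good divisor and $u|_\fm = 1$. An element of $U$ is determined by its divisor, because $\fm$ is nonempty.

\subsection{An extension of the Picard group}
Define a $\Gal_k$-module
\[
B = \frac{\{(D,z) \;:\; D \in \Div(C_\kbar) \text{ good},\ z \in \Lbar^\times,\ z^n = f(D)\}}{\{(\divv u,\, u(\beta)) \;:\; u \in U\}}\,.
\]
The denominator lies in the numerator by \eqref{eq:weil}. We write $B$ additively and denote the class of $(D,z)$ by $[D,z]$.

\begin{Lemma}\label{lem:B}
The maps $\zeta \mapsto [0,\zeta]$ and $\rho : [D,z] \mapsto [D]$ give an exact sequence of $\Gal_k$-modules
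\[
1 \To \mu_n(\Lbar) \To B \stackrel{\rho}{\To} \Pic_{C_\fm}(\kbar) \To 0\,.
\]
The formula $\lambda([E]) = [nE, f(E)]$, for $E$ good of degree $0$, defines a homomorphism of $\Gal_k$-modules $\lambda : A_\fm(\kbar) \to B$ with $\rho\circ\lambda = \varphi$.
\end{Lemma}

\begin{proof}
The map $\rho$ is onto because elements of $\Lbar^\times$ have $n$-th roots. If $\rho([D,z]) = 0$, then $D = \divv u$ with $u \in U$, and $[D,z] = [0,z/u(\beta)]$. The first map is injective because $1$ is the only element of $U$ with trivial divisor.

For $\lambda$, the only point to check is that the relations in \eqref{eq:A} are respected. Let $E = \divv u$ be good, with $u^n|_\fm = 1$ and $u(\fm) = 1$. Then $u^n \in U$, and $(nE,f(E)) = (\divv u^n, u^n(\beta))$ by \eqref{eq:weil}.
\end{proof}

In particular, $\lambda$ restricts to a homomorphism $w : A_\fm[\varphi] \to \mu_n(\Lbar)$. Explicitly,
\begin{equation}\label{eq:w}
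w([E]) = f(E)/u(\beta)\,, \qquad \text{where } u \in U \text{ and } \divv u = nE\,.
\end{equation}
The $\delta$-component of \eqref{eq:w} is the formula for the extended Weil pairing $e([E],\beta_\delta)$ in \cite[Section 2.5 and the proof of Lemma 4.10]{Cre20}. By Hilbert's Theorem 90 we identify $L^\times/L^{\times n}$ with $\HH^1(\mu_n(\Lbar))$, sending $z^n$ to the class of $\sigma \mapsto \sigma z/z$. Then $w$ induces the homomorphism
\[
\alpha_\fm : \HH^1(A_\fm[\varphi]) \To L^\times/L^{\times n}
\]
of \cite[Section 4.1]{Cre20}.

\subsection{Descent maps}
The next lemma is known (see \cite[Lemma 3.5]{PS} and \cite[Lemma 4.3]{Cre20}). We include a proof for completeness.

\begin{Lemma}\label{lem:fm}
Every $P \in \Pic_{C_\fm}(k)$ is the class of a good $k$-rational divisor $D$. The rule $[D] \mapsto f(D)$ defines homomorphisms
\[
f_\fm : \Pic_{C_\fm}(k) \to L^\times/L^{\times n} \qquad\text{and}\qquad f_\fm : \Pic(C) \to L^\times/k^\times L^{\times n}\,.
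\]
\end{Lemma}

\begin{proof}
Represent $P$ by a good divisor $D$ over a finite Galois extension $k'/k$. For $\sigma \in \Gal(k'/k)$ write $\sigma D - D = \divv u_\sigma$ with $u_\sigma \in U$. By uniqueness, $u_\sigma$ is defined over $k'$ and $u_{\tau\sigma} = u_\tau\cdot\tau(u_\sigma)$. Choose $t \in k'$ of trace $1$ and put $h = \sum_\sigma \sigma(t)u_\sigma$. Then $h|_\fm = 1$ and $\tau h = h/u_\tau$. So $D + \divv h$ is a $k$-rational representative of $P$, and it can be made good over $k$. Both maps are well defined by \eqref{eq:weil}, since an element of $U$ with $k$-rational divisor lies in $k(C)$.
\end{proof}

For $i \in \{0,1\}$ the following is \cite[Theorem 4.4]{Cre20}.

\begin{Theorem}\label{thm:main}
For every $i \in \Z$ there is a map $\alpha^i_\fm : \Cov^\varphi(J^i_\fm) \to L^\times/L^{\times n}$ with the following properties.
\begin{enumerate}
\item It is $\alpha_\fm$-equivariant: $\alpha^i_\fm(F_\xi) = \alpha_\fm(\xi)\,\alpha^i_\fm(F)$ for all $\xi \in \HH^1(A_\fm[\varphi])$.
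\item It commutes with arbitrary extensions of the field $k$.
\item If $P \in \pi(F(k))$, then $\alpha^i_\fm(F,\pi) = f_\fm(P)$.
\end{enumerate}
\end{Theorem}

Before the proof we note that these properties determine the map, and we state the two corollaries.

\begin{Remark}
Properties (2) and (3) determine $\alpha^i_\fm$, so for $i \in \{0,1\}$ our map is the same as Creutz's. Indeed, $F$ has a point over $K = k(F)$, so (2) and (3) prescribe the restriction of $\alpha^i_\fm(F)$ to $\HH^1(\Gal_K,\mu_n(\Lbar))$. This restriction map is injective, because $F$ is geometrically integral and hence $\Gal_K \to \Gal_k$ is onto.
\end{Remark}

By Lemma~\ref{lem:kernel} below, $w$ induces a map $J[n] \to \mu_n(\Lbar)/\mu_n$, and hence a homomorphism $\alpha : \HH^1(J[n]) \to \HH^1(\mu_n(\Lbar)/\mu_n)$. The target contains $L^\times/k^\times L^{\times n}$ as the image of $\HH^1(\mu_n(\Lbar))$. A map from a set of $n$-coverings to $L^\times/k^\times L^{\times n}$ is \textsf{$\alpha$-equivariant} if its values at $V_\eta$ and $V$ differ by the factor $\alpha(\eta)$ whenever both coverings lie in the set. The following are \cite[Corollaries 4.6 and 4.7]{Cre20}, the first extended to all degrees.

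\begin{Corollary}\label{cor:J}
For every $i \in \Z$ there is an $\alpha$-equivariant map $\alpha^i : \Cov^n_\fm(J^i) \to L^\times/k^\times L^{\times n}$ that commutes with field extension and satisfies $\alpha^i(V,\pi) = f_\fm(P)$ for all $P \in \pi(V(k)) \cap \Pic^i(C)$.
\end{Corollary}

\begin{Corollary}\label{cor:C}
If the setup is generating, there is an $\alpha$-equivariant map $\alpha^1 : \Cov^n_\fm(C) \to L^\times/k^\times L^{\times n}$ that commutes with field extension and satisfies $\alpha^1(X,\pi) = f_\fm([P])$ for all $P \in \pi(X(k))$.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi : F \to J^i_\fm$ be a $\varphi$-covering. Choose $x \in F(\kbar)$ and $b \in B$ with $\rho(b) = \pi(x)$. For $\sigma \in \Gal_k$ put
\begin{equation}\label{eq:cocycle}
c_\sigma = (\sigma b - b) - \lambda(\sigma x - x)\,,
\end{equation}
where $\sigma x - x \in A_\fm(\kbar)$ is the difference in the torsor $F$. Both terms are cocycles with values in $B$, and $\rho$ sends both to $\sigma\pi(x) - \pi(x)$. So $c$ is a cocycle with values in $\ker\rho = \mu_n(\Lbar)$.

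Any other choice of $(x,b)$ has the form $(x+a,\ b+\lambda(a)+\epsilon)$ with $a \in A_\fm(\kbar)$ and $\epsilon \in \ker\rho$. It changes $c_\sigma$ by the coboundary $\sigma\epsilon - \epsilon$. The class of $c$ therefore depends only on the isomorphism class of the covering, and we define
\[
\alpha^i_\fm(F,\pi) = [c] \in \HH^1(\mu_n(\Lbar)) = L^\times/L^{\times n}\,.
\]

(1) Use the same $x$ and $b$ for $F_\xi$. By \eqref{eq:twist}, this replaces $\sigma x - x$ with $\sigma x - x - \xi_\sigma$, and so adds $\lambda(\xi_\sigma) = w(\xi_\sigma)$ to $c_\sigma$.

(2) Given $K/k$, choose an embedding $\kbar \to \Kbar$ over $k$. Pullback of divisors maps $B$ to the corresponding group over $K$, compatibly with $\rho$, $\lambda$ and the Galois actions. Computed with the images of $x$ and $b$, the cocycle of $F_K$ is the restriction of $c$ to $\Gal_K$.

(3) Take $x \in F(k)$ above $P$, and take $b = [D,z]$ with $D$ a good $k$-rational divisor representing $P$. Then $c_\sigma = [0,\sigma z/z]$ with $z^n = f(D)$, which is the Kummer cocycle of $f_\fm(P)$.
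\end{proof}

\section{$n$-coverings of $J^i$ and of $C$}\label{sec:cor}

\subsection{Coverings of $J^i$}

\begin{Lemma}\label{lem:kernel}
The map $A_\fm[\varphi] \to J[n]$ is onto, and $w$ maps its kernel isomorphically onto the diagonal subgroup $\mu_n \subset \mu_n(\Lbar)$. In particular, $A_\fm[\varphi]$ has order $n^{2g+1}$.
\end{Lemma}

\begin{proof}
Since $T(\kbar)$ is $n$-divisible, $A_\fm[\varphi] = J_\fm[n]/R$ maps onto $J[n]$ with kernel $T[n]/R$. The points of $T[n]$ are the classes of the good divisors $\divv u$ with $u^n|_\fm = 1$, and $u|_\fm$ can be any tuple of $n$-th roots of unity. By \eqref{eq:w} and \eqref{eq:weil},
\[
w([\divv u]) = f(\divv u)/u(\beta)^n = u(\fm)^{-1}\,.
\]
This takes every value in $\mu_n$, and it equals $1$ only for points of $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:J}]
Define $\alpha^i(q(F))$ to be the image of $\alpha^i_\fm(F)$ in $L^\times/k^\times L^{\times n}$. Suppose that $q(F') = q(F)_\eta$, and write $F' = F_\xi$. Twisting acts freely, so $\eta$ is the image of $\xi$. By Theorem~\ref{thm:main}(1), the images of $\alpha^i_\fm(F')$ and $\alpha^i_\fm(F)$ differ by $\alpha(\eta)$. The case $\eta = 0$ shows that $\alpha^i$ is well defined, and the general case shows that it is equivariant. It commutes with field extension by Theorem~\ref{thm:main}(2).

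Let $P \in \pi(V(k))$ be the class of a good $k$-rational divisor $D$. Translating a rational point above $P$ identifies $V$ with the covering $J \to J^i$, $Q \mapsto nQ + P$. This is the image under $q$ of the covering $A_\fm \to J^i_\fm$, $Q \mapsto \varphi(Q) + [D]$, which has the rational point $0$ above $[D]$. Now apply Theorem~\ref{thm:main}(3).
\end{proof}

\subsection{Coverings of $C$}
The next statement contains the facts about $\varphi$-coverings of $C$ that \cite{Cre20} takes from duality and class field theory.

\begin{Proposition}\label{prop:kummer}
Suppose the setup is generating, and put $K = \kbar(C)$.
\begin{enumerate}
\item The formula $e(a,\sum r_\delta\beta_\delta) = \prod w(a)_\delta^{r_\delta}$ defines a perfect, Galois equivariant pairing $A_\fm[\varphi] \times \calJ[n] \to \mu_n$.
\item Every $\varphi$-covering $Y \to C$ is geometrically connected. The field $\kbar(Y)$ is generated over $K$ by the $n$-th roots of the $f_\delta$, and $e$ is its Kummer pairing.
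\item If $Y$ comes from $F \to J^1_\fm$, then its maximal unramified subcovering is the pullback $X$ of $q(F)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume $k = \kbar$, since the equivariance in (1) follows from that of $w$. Then $J^1_\fm$ has a $\varphi$-covering. Let $F$ be one, and let $Y \to C$ be the corresponding curve.

The degree divided by $\deg\beta_\delta = \deg(\fm)/n$ maps $\calJ[n]$ onto $\Z/n\Z$ with kernel $J[n]$, so $\calJ[n]$ has order $n^{2g+1}$. The function $\prod f_\delta^{r_\delta}$ has divisor $n\sum r_\delta\beta_\delta - (\sum r_\delta)\fm$. As $\fm$ is reduced and nonempty, this function is an $n$-th power in $K$ exactly when $\sum r_\delta\beta_\delta$ is linearly equivalent to a multiple of $\fm$. Thus $\beta_\delta \mapsto f_\delta$ identifies $\calJ[n]$ with the subgroup of $K^\times/K^{\times n}$ generated by the $f_\delta$.

The generic point $\gamma \in C(K)$ is a good divisor on $C_K$, and $f_\delta(\gamma) = f_\delta$. Compute \eqref{eq:cocycle} for $F_K$ using a point $x \in F(\Kbar)$ above $[\gamma]$ and $b = [\gamma,z]$, where $z_\delta^n = f_\delta$. By Theorem~\ref{thm:main}(2), the class of this cocycle comes from $\kbar$ and is therefore trivial. As $\Gal_K$ acts trivially on $\mu_n(\Lbar)$, the cocycle itself is trivial. That is,
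\begin{equation}\label{eq:generic}
\sigma z/z = w(\sigma x - x) \qquad \text{for all } \sigma \in \Gal_K\,.
\end{equation}
By Kummer theory the left side takes $n^{2g+1}$ values. This is the order of $A_\fm[\varphi]$, so $w$ is injective and the homomorphism $\sigma \mapsto \sigma x - x$ maps $\Gal_K$ onto $A_\fm[\varphi]$. Hence $Y$ is connected, with function field $K(x) = K(z)$ and Galois group $A_\fm[\varphi]$. By \eqref{eq:generic}, the Kummer pairing of this extension is $e$, which is therefore well defined and perfect. This proves (1) and (2).

For (3), the map $Y \to C$ factors through the \'etale covering $X \to C$, and $Y \to X$ has degree $n$ by Lemma~\ref{lem:kernel}. At a point of $\fm$ the order of $f_\delta$ is $-1$ modulo $n$, while $f_\delta$ is an $n$-th power on $Y$. So $Y \to X$ is totally ramified above $\fm$, and $X$ is the maximal unramified subcovering.
\end{proof}

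\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Proposition~\ref{prop:kummer}(3), pullback maps $\Cov^n_\fm(J^1)$ onto $\Cov^n_\fm(C)$, and it commutes with twisting. By Proposition~\ref{prop:kummer}(2), each $X \in \Cov^n_\fm(C)$ is geometrically connected, so its geometric automorphism group over $C$ is $J[n]$. Distinct classes in $\HH^1(J[n])$ thus give distinct twists of $X$, and pullback is a bijection. Transport the map $\alpha^1$ of Corollary~\ref{cor:J} along this bijection. A rational point of $X$ above $P$ gives a rational point above $[P] \in \Pic^1(C)$ on the corresponding covering of $J^1$, so all three properties carry over.
\end{proof}

\end{document}
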